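\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Ddb}{{\mathbb D}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Approximate identities and von Neumann's inequality]{Approximate identities and von Neumann's inequality in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Ozawa proved that a Banach algebra with a contractive approximate identity, which is an $M$-ideal in its multiplier unitization, has an approximate identity with $\Vert 1-2f_t\Vert\le 1$. We replace the $M$-ideal hypothesis by the strictly weaker one that the quasi-state space associated with an approximate identity is weak* closed. We also strengthen the conclusion: any neighborhood of the open interval $(0,1)$ can be made a spectral set for all the $f_t$. Together with an order condition, this characterizes the algebras in question. We determine exactly which spectral sets may be prescribed.
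\end{abstract}

\maketitle

\section{Introduction}

A complex Banach algebra $A$ is {\em approximately unital} if it has a contractive approximate identity (cai). Read \cite{Read} proved that an approximately unital algebra of Hilbert space operators has a cai $(f_t)$ with $\Vert 1-2f_t\Vert\le 1$. This substitute for a positive approximate identity is the basis of the theory of real positivity begun by Blecher and Read in \cite{BR}. Blecher and Ozawa \cite[Theorem 5.2]{BO} extended Read's theorem to {\em $M$-approximately unital} Banach algebras, namely the approximately unital algebras which are $M$-ideals in their multiplier unitization $A^1$. Their proof rests on the strong proximinality of $M$-ideals.

A second class of algebras is studied in \cite{BO}. For a cai $\fe=(e_t)$ of $A$ put
$$Q_\fe(A)=\{c\psi : 0\le c\le 1,\ \psi\in\Ball(A^*),\ \lim_t\psi(e_t)=1\}.$$
The algebra is {\em $\fe$-scaled} if this convex set is weak* closed (see \cite[Lemma 2.7]{BO}). For such algebras the earlier results give less: a real positive cai or, under extra assumptions, a cai with $\Vert 1-f_t\Vert\le1$. See Theorems 2.9 and 6.5 in \cite{BO}, and the complements in Blecher's survey \cite{B}. Later Blecher and Phillips \cite{BP} showed that the two classes coincide among $L^p$-operator algebras, $1<p<\infty$. They also showed that an approximately unital $L^p$-operator algebra outside these classes may have no nonzero real positive element.

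In this paper we improve both the hypothesis and the conclusion of the Blecher--Ozawa version of Read's theorem. We show that if $A$ is $\fe$-scaled, and $\Omega$ is any open subset of $\Cdb$ containing the open interval $(0,1)$, then $A$ has a cai $(f_t)$ such that
\begin{equation}\label{vN}
\Vert p(f_t)\Vert\le\sup_{z\in\Omega}|p(z)|\qquad\text{for all $t$ and all polynomials } p .
\end{equation}
Read's inequality is the case $\Omega=\{z:|1-2z|<1\}$ and $p(z)=1-2z$. For this disk, \eqref{vN} says that $1-2f_t$ satisfies von Neumann's inequality. That is automatic for a Hilbert space contraction, but not for a contraction in a Banach algebra, and as far as we know it is new even for $M$-approximately unital algebras. Note that $0$ may be a boundary point of $\Omega$, although it lies in the spectrum of every $f_t$ if $A$ is nonunital.

The paper is organized as follows. In Section 2 we show that an $\fe$-scaled algebra becomes $M$-approximately unital under a renorming that does not change the states. An example shows that in the original norm the $M$-ideal property, strong proximinality, and the density theorem used in \cite{BO} may all fail. Section 3 converts asymptotic von Neumann inequalities into exact ones. Section 4 contains the main result, Theorem \ref{main}, which gives \eqref{vN} together with a converse. There we also obtain nearly positive cai's and an Aarnes--Kadison type theorem, and we identify all the sets that can play the role of $\overline\Omega$ (Theorem \ref{sets}). In Section 5 we give a dual criterion which yields Read's inequality for a still larger class of algebras.

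We turn to notation and general facts, mostly following \cite{BO}. A {\em unital} Banach algebra $B$ has an identity of norm $1$. Its set of states is $S(B)$, and $W(x)=\{\varphi(x):\varphi\in S(B)\}$ is the numerical range. An element $x$ is {\em accretive} (or real positive) if $\min\re W(x)\ge0$, {\em strictly accretive} if this minimum is positive, and {\em hermitian} if $W(x)$ is real. We use the following known results.
\begin{itemize}
\item[(F1)] $x$ is accretive iff $\Vert\exp(-sx)\Vert\le1$ for all $s>0$. It is strictly accretive iff $\Vert 1-sx\Vert<1$ for some $s>0$, and then this holds for all small $s>0$ \cite[\S\S 2, 3]{BD}.
\item[(F2)] If $B$ is a unital subalgebra of $B(X)$, then $W(x)$ is the closed convex hull of the numbers $\psi(xy)$, for $y\in X$ and $\psi\in X^*$ with $\Vert\psi\Vert=\Vert y\Vert=\psi(y)=1$ \cite[\S 9]{BD}.
\item[(F3)] $S(B)$ spans $B^*$ \cite{Moore}, and is weak* dense in $S(B^{**})$ \cite{Mag}. So $\eta\in B^{**}$ is accretive iff $\re\varphi(\eta)\ge0$ for all $\varphi\in S(B)$.
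\end{itemize}

If $A$ is approximately unital then $A^1=A+\Cdb I\subset B(A)$, with $A$ acting by left multiplication. If $A$ is nonunital then $\chi$ denotes the character of $A^1$ with kernel $A$. We write $\fr_A$ for the elements of $A$ that are accretive in $A^1$, and $a\preceq b$ if $b-a\in\fr_A$. Also $\fF_A=\{a\in A:\Vert1-a\Vert\le1\}$, so that Read's inequality says $f_t\in\frac12\fF_A$. The set $\fF_{A^{**}}$ is defined similarly inside $(A^1)^{**}$.

Biduals carry the second Arens product. A {\em mixed identity} is a weak* limit point $e\in A^{**}$ of a bounded approximate identity (bai). It is a left identity for $A^{**}$, it commutes with $A^1$, and in the nonunital case $x(1-e)=\chi(x)(1-e)$ for $x\in A^1$. If a bounded net in $A$ converges weak* to $e$, then suitable convex combinations of it form a bai with the same limit \cite[Lemma 2.1]{BO}. Finally, by \cite[Lemmas 2.4 and 2.5]{BO}, a nonunital approximately unital $A$ is $M$-approximately unital iff it has a mixed identity $e$ of norm $1$ with
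\begin{equation}\label{M}
\Vert\eta+\beta(1-e)\Vert=\max\{\Vert\eta\Vert,|\beta|\},\qquad\eta\in A^{**},\ \beta\in\Cdb ,
\end{equation}
and then every cai converges weak* to $e$.

\section{States and renorming}

In this section $A$ is a nonunital approximately unital Banach algebra. The first lemma is a version of the familiar uniqueness of unconditional projections (cf.\ \cite{GKS}).

\begin{lemma}\label{uniq}
Let $e,f$ be left identities for $A^{**}$. Suppose that $\Vert1-2e\Vert\le1$, and that $\Vert1-\lambda f\Vert\le1$ for some $\lambda\ne0$ with $|1-\lambda|=1$. Then $e=f$.
\end{lemma}

\begin{proof}
We have $ef=f$ and $fe=e$, so that $(f-e)^2=0$. If $\lambda=2$ then
$$\bigl((1-2e)(1-2f)\bigr)^n=1+2n(f-e)$$
is a contraction for all $n$, and so $e=f$. In general put $z=1-\lambda$ and $u=1-\lambda f$. Then $u^n=1-f+z^nf$ for all integers $n$. Thus $u^{-1}$ is a limit of positive powers of $u$, and is a contraction. Now $g=ueu^{-1}=f+z(e-f)$ is a left identity for $A^{**}$ with $\Vert1-2g\Vert\le1$. By the first case $g=e$, that is, $(z-1)(e-f)=0$.
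\end{proof}

\begin{proposition}\label{states}
For a cai $\fe$ of $A$ the following are equivalent:
\begin{itemize}
\item[(i)] $A$ is $\fe$-scaled.
\item[(ii)] There is a mixed identity $e$ with $\varphi(e)=\Vert\varphi_{|A}\Vert$ for all $\varphi\in S(A^1)$.
\end{itemize}
If these hold then $\Vert1-2e\Vert\le1$, and every cai for $A$ converges weak* to $e$. In particular, being $\fe$-scaled does not depend on the choice of $\fe$.
\end{proposition}

\begin{proof}
(i) $\Rightarrow$ (ii) \ The set $\Sigma=\{\varphi\in S(A^1):\varphi_{|A}\in Q_\fe(A)\}$ is convex and weak* compact. It contains the states $x\mapsto\psi(xy)$ from (F2), with $X=A$, since $\psi(e_ty)\to1$. By (F2) and the Hahn--Banach theorem, $\Sigma=S(A^1)$. Hence (ii) holds for any weak* limit point $e$ of $\fe$.

(ii) $\Rightarrow$ (i) \ By (F3), $e$ is hermitian in $(A^1)^{**}$. So $1-2e=\exp(i\pi e)$ is a contraction, and $\Vert e\Vert\le1$. Let $f$ be a weak* limit point of any cai. Both $f$ and $2e-f=(1-2e)f(1-2e)$ lie in $\Ball(A^{**})$. Therefore
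$$|\varphi(e)\pm\varphi(f-e)|\le\Vert\varphi_{|A}\Vert=\varphi(e),\qquad\varphi\in S(A^1).$$
This forces $\varphi(f-e)=0$, and so $f=e$ by (F3). Thus every cai converges weak* to $e$, and $S(A^1)_{|A}\subset Q_\fe(A)$. Conversely, let $c\psi$ be as in the definition of $Q_\fe(A)$. It is the restriction of the state $x\mapsto c\psi(xe)+(1-c)\chi(x)$. So $Q_\fe(A)=S(A^1)_{|A}$, which is weak* compact.
\end{proof}

For $L^p$-operator algebras no change of norm is needed in the next result \cite{BP}. The new norm is analogous to the norms generated by unitaries in \cite{HK}, and the integral in the proof comes from the usual proof of the Bohnenblust--Karlin inequality.

\begin{theorem}\label{renorm}
If $A$ is $\fe$-scaled then there is a unital algebra norm $\Vert\cdot\Vert'$ on $A^1$, with the same states as the given norm, such that
$$\Vert x\Vert\le\Vert x\Vert'\le\exp(1)\,\Vert x\Vert,\qquad x\in A^1,$$
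and such that $(A,\Vert\cdot\Vert')$ is $M$-approximately unital with multiplier unitization $(A^1,\Vert\cdot\Vert')$.
\end{theorem}

\begin{proof}
Let $U$ be the closed convex hull of the products $\exp(-x_1)\cdots\exp(-x_n)$, where the $x_j\in A^1$ are accretive. Then $U\subset\Ball(A^1)$, and $U$ is closed under multiplication. It contains the unimodular scalars, so it is absolutely convex. If $b\in\Ball(A^1)$ and $|z|=1$ then $1-zb$ is accretive, and so
$$\exp(-1)\,b=\frac1{2\pi}\int_{|z|=1}\bar z\,\exp(zb-1)\,|dz|\in U .$$
Hence the gauge $\Vert\cdot\Vert'$ of $U$ is a unital algebra norm obeying the stated bounds. By (F1) the two norms have the same accretive elements. So they give the same value to $\min\re W(x)$ for each $x$, and therefore have the same states.

Let $e$ be as in Proposition \ref{states}, and let $\varphi\in S(A^1)$. In the original norm, the functional $y\mapsto\varphi(ye)$ on $A^1$ has norm at most $\Vert\varphi_{|A}\Vert=\varphi(e)$, which is its value at $1$. So it is a nonnegative multiple of a state. Thus $\re\varphi(xe)\ge0$ if $x\in A^1$ is accretive. Applying (F3) and (F1) in the new norm, we get
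$$\Vert\exp(-x)e+1-e\Vert'=\Vert\exp(-xe)\Vert'\le1 .$$
The map $u\mapsto ue+1-e$ on $A^1$ is continuous, affine and multiplicative. So it takes all of $U$ into the new unit ball. Since $U$ is circled, it follows that
$$\Vert ue+\beta(1-e)\Vert'\le1,\qquad u\in U,$$
first for $|\beta|=1$, and then by convexity for $|\beta|\le1$. In particular $\Vert e\Vert'\le1$. Taking $u\in U\cap A$ and using Goldstine's theorem gives `$\le$' in \eqref{M} for the new norm. The reverse inequality follows by multiplying on the left by $e$, and by applying $\chi$.

By Goldstine's theorem and \cite[Lemma 2.1]{BO}, $A$ has a cai $(g_t)$ for the new norm with weak* limit $e$. Since $a+\beta e\mapsto\beta$ is a character of the Banach algebra $A+\Cdb e$, we have $|\chi(x)|\le\Vert xe\Vert'$ for $x\in A^1$. So by \eqref{M},
$$\Vert x\Vert'=\Vert xe\Vert'\le\sup_t\Vert xg_t\Vert'\le\Vert x\Vert' .$$
Thus $\Vert\cdot\Vert'$ is the multiplier norm of $(A,\Vert\cdot\Vert')$, and \eqref{M} finishes the proof.
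\end{proof}

Every $M$-approximately unital algebra is $\fe$-scaled. Indeed \eqref{M} gives $\Vert\varphi_{|A}\Vert+|1-\varphi(e)|=1$ for $\varphi\in S(A^1)$, and since $|\varphi(e)|\le\Vert\varphi_{|A}\Vert$ this implies Proposition \ref{states} (ii). The converse is false.

\begin{example}\label{Ex1}
We construct an $\fe$-scaled algebra $A$ for which $\fF_A$ is not weak* dense in $\fF_{A^{**}}$. By \cite[Theorem 5.2]{BO} and the remark following it, such an $A$ is neither $M$-approximately unital nor strongly proximinal in $A^1$ at $1$.

Give $L=\ell^\infty\oplus\Cdb$ the separately weak* continuous product
$$(\alpha,\beta)(\alpha',\beta')=(\alpha\alpha',\,\alpha_1\beta'+\beta\alpha_1').$$
Let $A=c_0\oplus\Cdb$ and $e_n=(1_{\{1,\dots,n\}},0)$. The sets
$$B_1=\{\Vert\alpha\Vert_\infty\le1,\ |\beta|\le1-|\alpha_1|\},\qquad
B_2=\{\Vert\alpha\Vert_\infty\le1,\ 2|\beta|\le1-|\alpha_1|^2\}$$
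are the unit balls of two algebra norms on $L$. They arise by letting $(\alpha_1,\beta)$ act as $\alpha_1I+\beta E_{12}$ on $\ell^1_2$, and as $\alpha_1I+2\beta E_{12}$ on $\ell^2_2$. In each norm $A$ is the $\ell^\infty$-sum of $c_0$ and a two-dimensional unital algebra whose states are $\alpha_1+z\beta$, $|z|\le1$. So the two norms give the same states on $A+\Cdb1$, and both satisfy Proposition \ref{states} (ii) with $e$ the weak* limit of $(e_n)$. For $k\ge2$ put
$$T_k=\{\alpha_1=\dots=\alpha_k=0,\ \Vert\alpha\Vert_\infty\le1-\tfrac1k,\ |\beta|\le1\},$$
and let $V$ be the weak* closed convex hull of $B_2\cup\bigcup_kT_k$. We have $B_2\subset V\subset B_1$ and $B_1T_k\subset T_k$. Hence $V$ is the unit ball of a weak* lower semicontinuous algebra norm, and this is the norm we use. Here $(e_n)$ is a cai for $A$, and $\Vert x\Vert=\sup_n\Vert xe_n\Vert$ for $x\in L$, so that $A^1=A+\Cdb1$ isometrically. Since the norm lies between the previous two, it has the same states and satisfies Proposition \ref{states} (ii). So $A$ is $\fe$-scaled.

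Suppose that $w=(\alpha,\beta)\in V$ with $\alpha_n\to1$, and fix $k$. The convex hull of the three weak* compact convex sets
$$B_2,\qquad\{\Vert\alpha\Vert_\infty\le1-\tfrac1k,\ |\beta|\le1\},\qquad\{\alpha_k=0,\ \Vert\alpha\Vert_\infty\le1,\ |\beta|\le1\}$$
contains $V$. Write $w$ as a convex combination of points of these sets. The second has weight $0$, since $\Vert\alpha\Vert_\infty=1$. If the first has weight $r$, then $|\alpha_k|\le r$ and $|\beta|\le1-r/2\le1-|\alpha_k|/2$. Letting $k\to\infty$ gives $|\beta|\le\frac12$. Thus the functional $\beta$ is bounded by $\frac12$ on $\fF_A$.

On the other hand, $(1-\frac1k)(1-e_k+(0,1))\in T_k$. So $e-(0,1)\in\fF_{A^{**}}$, and $\beta$ takes the value $-1$ at this element.
\end{example}

\section{Spectral sets in Banach algebras}

Write $\Vert p\Vert_K=\sup_K|p|$. We call $K\subset\Cdb$ a {\em spectral set} for an element $x$ of a unital Banach algebra if $\Vert p(x)\Vert\le\Vert p\Vert_K$ for all polynomials $p$. The spectrum of $x$ then lies in the polynomial hull of $\overline K$. If $\Omega$ is a bounded simply connected domain, we write $x\in\cS(\Omega)$ if some {\em compact} subset of $\Omega$ is a spectral set for $x$. In that case ${\rm Sp}(x)\subset\Omega$.

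Bohr's theorem on power series implies that the unit disk is a spectral set for every element of norm at most $\frac13$ (see \cite{Dix}). We need a perturbation result in the same spirit. The difficulty is that a polynomial close to a unimodular constant leaves no room for error, and the next lemma disposes of such polynomials.

\begin{lemma}\label{conv}
Let $L$ be a nonempty compact subset of a bounded domain $G$. There is an $r<1$ such that every polynomial $p$ with $\Vert p\Vert_G\le1$ is a convex combination of a unimodular constant and a polynomial $q$ with $\Vert q\Vert_L\le r$.
\end{lemma}

\begin{proof}
Fix $z_0\in L$. The holomorphic functions $k$ on $G$ with $\re k\ge0$ and $k(z_0)=1$ form a compact family, and each has strictly positive real part. So there is a $C\ge2$ such that $\re k\ge1/C$ and $|k|\le C$ on $L$ for all such $k$. Put $\delta=C^{-3}$ and $r=(1-C^{-4})^{1/2}$. On $L$ we have
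$$|1-\delta k|^2\le1-2\delta/C+\delta^2C^2=r^2 .$$
After a rotation we may assume that $p(z_0)=1-d$ with $0\le d\le1$. If $d=0$ then $p=1$. If $0<d\le\delta$ then $k=(1-p)/d$ is in the family above, and
$$p=(1-d/\delta)+(d/\delta)(1-\delta k)$$
is the required decomposition. Finally let $d>\delta$. For each unimodular $\gamma$, the function $\re(1-\gamma p)$ is nonnegative on $G$ and at least $\delta$ at $z_0$. So it is at least $\delta/C$ on $L$. Thus $\Vert p\Vert_L\le1-C^{-4}\le r$, and we take $q=p$.
\end{proof}

\begin{proposition}\label{exact}
Let $K$ be a nonempty compact subset of a bounded simply connected domain $\Omega$. Let $(x_n)$ be a sequence in a unital Banach algebra with
$$\limsup_n\Vert p(x_n)\Vert\le\Vert p\Vert_K$$
for each polynomial $p$. Then $x_n\in\cS(\Omega)$ for all large $n$.
\end{proposition}

\begin{proof}
Taking images of concentric disks under a Riemann map, choose Jordan domains $G_1,\dots,G_4$ with smooth boundaries such that $K\subset G_1$, $\overline{G_j}\subset G_{j+1}$, and $\overline{G_4}\subset\Omega$. Let $\Gamma=\partial G_2$. Note that $(x_n)$ is bounded.

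If $\zeta\notin G_2$, then by Runge's theorem there is a polynomial $p$ with $p(\zeta)=1$ and $\Vert p\Vert_K<\frac12$. Write $1-p(z)=(\zeta-z)q(z)$. For large $n$ we have $\Vert p(x_n)\Vert<\frac12$, so that $\zeta-x_n$ has an inverse of norm at most $2\sup_m\Vert q(x_m)\Vert$. By the Neumann series a uniform bound persists, for the same $n$, on a neighborhood of $\zeta$. Large $|\zeta|$ cause no difficulty. So by compactness there is an $n_0$ such that for $n\ge n_0$ the spectra of the $x_n$ lie in $G_2$, and their resolvents are uniformly bounded on $\Gamma$. Cauchy's formula now gives a constant $M$ with
$$\Vert q(x_n)\Vert\le M\Vert q\Vert_\Gamma\qquad\text{for all $n\ge n_0$ and all polynomials } q .$$

Take $r$ from Lemma \ref{conv}, with $L=\overline{G_3}$ and $G=G_4$. By Montel's theorem the set $\mathcal Q$ of polynomials with $\Vert q\Vert_L\le r$ is totally bounded in $C(\Gamma)$. Let $q_1,\dots,q_m\in\mathcal Q$ be a $\frac{1-r}{2M}$-net for it. For all large $n$ we have $\Vert q_j(x_n)\Vert\le\frac{1+r}2$ for each $j$, and hence $\Vert q(x_n)\Vert\le1$ for every $q\in\mathcal Q$. By Lemma \ref{conv}, $\overline{G_4}$ is a spectral set for these $x_n$.
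\end{proof}

\section{Better cai for $\fe$-scaled algebras}

Up to and including Proposition \ref{build}, $A$ is nonunital and $M$-approximately unital, and $\Omega$ is a bounded simply connected domain. We begin with a form of a standard inequality for inner $M$-ideals (cf.\ \cite[Section V.3]{HWW}).

\begin{lemma}\label{basic}
$A$ has a cai $(u_t)$ such that
$$\limsup_t\Vert b+(\beta-\chi(b))(1-u_t)\Vert\le\max\{\Vert b\Vert,|\beta|\},\qquad b\in A^1,\ \beta\in\Cdb .$$
\end{lemma}

\begin{proof}
Let $(e_t)$ be a cai. Fix an index $t_0$, an $\epsilon>0$, and pairs $(b_j,\beta_j)$, $j\le m$, with $\max\{\Vert b_j\Vert,|\beta_j|\}\le1$. The tuples $\bigl(b_j+(\beta_j-\chi(b_j))(1-e_t)\bigr)_j$ converge weak* in the bidual of $\ell^\infty_m(A^1)$ to $\bigl(b_je+\beta_j(1-e)\bigr)_j$. This has norm at most $1$ by \eqref{M}. By the Hahn--Banach theorem (see \cite[Lemma 1.1]{BO}), some convex combination $u$ of the $e_t$, $t\ge t_0$, gives a tuple of norm less than $1+\epsilon$. These $u$, indexed by the data that we fixed, form the required cai.
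\end{proof}

Fix such a cai, and put $C_t={\rm conv}\{u_s:s\ge t\}$. We say that a condition holds {\em for all remote $h$} if there is a $t$ such that it holds for all $h\in C_t$. Given $a\in A$, $b\in A^1$, $\beta\in\Cdb$ and $\epsilon>0$, convexity shows that for all remote $h$,
\begin{gather}
\Vert(1-h)a\Vert+\Vert a(1-h)\Vert\le\epsilon,\label{r1}\\
\Vert b+(\beta-\chi(b))(1-h)\Vert\le\max\{\Vert b\Vert,|\beta|\}+\epsilon.\label{r2}
\end{gather}
The next lemma moves the scalar part of an element without leaving $\cS(\Omega)$.

\begin{lemma}\label{step}
Let $x\in A^1$ belong to $\cS(\Omega)$, let $\lambda=\chi(x)$, and suppose that the segment $[\lambda,\mu]$ lies in $\Omega$. Then for each $t$ there is an $h\in C_t$ with $x+(\mu-\lambda)(1-h)\in\cS(\Omega)$.
\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be a compact spectral set for $x$ containing $[\lambda,\mu]$. Let $p_1,p_2,\dots$ list the polynomials with coefficients in $\mathbb Q+i\mathbb Q$. Fix $N$, and put $\sigma=(\mu-\lambda)/N$ and $\nu_k=\lambda+k\sigma$. Starting from $y_0=x$ we define
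$$y_k=y_{k-1}+\sigma v_k,\qquad v_k=1-g_k,\qquad k=1,\dots,N,$$
so that $\chi(y_k)=\nu_k$. Here $g_k\in C_t$ is chosen, using \eqref{r1} and \eqref{r2}, so that
\begin{gather}
\Vert v_k(y_{k-1}-\nu_{k-1})\Vert+\Vert(y_{k-1}-\nu_{k-1})v_k\Vert\le N^{-2},\label{s1}\\
\Vert p(y_{k-1})+(p(\nu_k)-p(\nu_{k-1}))v_k\Vert\le\max\{\Vert p(y_{k-1})\Vert,|p(\nu_k)|\}+N^{-2}\label{s2}
\end{gather}
for $p\in\{p_1,\dots,p_N\}$. We have $\Vert v_k\Vert\le2$ and $\Vert y_k\Vert\le R=\Vert x\Vert+2|\mu-\lambda|$.

In the following estimates the implied constants depend only on $R$ and the polynomial involved. By \eqref{s1}, $y_{k-1}^iv_ky_{k-1}^j=\nu_{k-1}^{i+j}v_k+O(N^{-2})$. Expanding $p(y_{k-1}+\sigma v_k)$ to first order in $\sigma$, we therefore obtain
\begin{align*}
p(y_k)&=p(y_{k-1})+\sigma p'(\nu_{k-1})v_k+O(N^{-2})\\
&=p(y_{k-1})+(p(\nu_k)-p(\nu_{k-1}))v_k+O(N^{-2}).
\end{align*}
So \eqref{s2} gives $\Vert p(y_k)\Vert\le\max\{\Vert p(y_{k-1})\Vert,\Vert p\Vert_K\}+c_pN^{-2}$, with $c_p$ independent of $k$ and $N$. Write $x_N$ for the final element $y_N$. Since $\Vert p(y_0)\Vert\le\Vert p\Vert_K$, we get
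$$\Vert p(x_N)\Vert\le\Vert p\Vert_K+c_p/N,\qquad p\in\{p_1,\dots,p_N\}.$$
As $\Vert x_N\Vert\le R$, approximating coefficients shows that $\limsup_N\Vert p(x_N)\Vert\le\Vert p\Vert_K$ for every polynomial $p$. By Proposition \ref{exact}, $x_N\in\cS(\Omega)$ for some $N$. Finally, $x_N=x+(\mu-\lambda)(1-h)$ where $h=\frac1N\sum_kg_k\in C_t$.
\end{proof}

We now iterate, driving the scalar part to $0$. The scheme is modelled on the construction of best approximants from a `basic inequality' in \cite{ABJS}, and on Cohen's factorization method as used in \cite{Sinc} and \cite[Section 4]{BO}.

\begin{proposition}\label{build}
Let $(\lambda_n)_{n\ge0}$ be a null sequence with $[\lambda_n,\lambda_{n+1}]\subset\Omega$ for all $n$. Given a finite set $F\subset A$ and $\epsilon>0$, there is an $x\in A$ having $\Omega$ as a spectral set, with
$$\Vert xa-\lambda_0a\Vert+\Vert ax-\lambda_0a\Vert\le\epsilon,\qquad a\in F .$$
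The following can be arranged as well.
\begin{itemize}
\item[(1)] If all $\lambda_n>0$, and $E$ is a finite subset of $A$ with $\lambda_01-a$ strictly accretive for $a\in E$, then $a\preceq x$ for $a\in E$.
\item[(2)] If $0\notin\Omega$ and $A$ has a sequential bai, then $\overline{xA}=\overline{Ax}=A$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x_0=\lambda_01$. We construct elements
$$x_{n+1}=x_n+(\lambda_{n+1}-\lambda_n)(1-h_n)$$
of $\cS(\Omega)$, with $h_n\in A$, so that $\chi(x_n)=\lambda_n$. Suppose that $x_0,\dots,x_n$ have been chosen. Put $F_n=F$, except in case (2). In that case the $x_m$ are invertible, and we put $F_n=F\cup\{x_m^{-1}c_j,\,c_jx_m^{-1}:j,m\le n\}$, where $(c_j)$ is a sequential bai. We require:
\begin{itemize}
\item[(a)] $\Vert(x_{n+1}-x_n)a\Vert+\Vert a(x_{n+1}-x_n)\Vert\le2^{-n-1}\epsilon$ for $a\in F_n$;
\item[(b)] $\Vert x_{n+1}-x_m\Vert\le\max\{\Vert x_n-x_m\Vert,|\lambda_{n+1}-\lambda_m|\}+2^{-n}$ for $m\le n$;
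\item[(c)] in case (1), $x_{n+1}-a$ is strictly accretive for $a\in E$.
\end{itemize}
These conditions hold for all remote $h_n$. For (a) use \eqref{r1}. For (b) use \eqref{r2} with $b=x_n-x_m$ and $\beta=\lambda_{n+1}-\lambda_m$. For (c), by induction and (F1) there is an $s>0$ such that $b=1-s(x_n-a)$ and $\beta=1-s\lambda_{n+1}$ satisfy $\Vert b\Vert<1$ and $|\beta|<1$. Then \eqref{r2} gives $\Vert1-s(x_{n+1}-a)\Vert<1$ for all remote $h_n$. Thus by Lemma \ref{step} we can satisfy (a)--(c) with $x_{n+1}\in\cS(\Omega)$.

By (b) and induction on $n$,
$$\Vert x_n-x_m\Vert\le\sup_{k\ge m}|\lambda_k-\lambda_m|+2^{1-m},\qquad n\ge m .$$
So $(x_n)$ converges to some $x$, and $x\in A$ since $\chi(x)=0$. Each $x_n$ has $\Omega$ as a spectral set, hence so does $x$. Summing (a) gives the estimate on $F$, and (c) gives (1). In case (2), for $m\ge j$ we have by (a) that
$$\Vert xx_m^{-1}c_j-c_j\Vert=\Vert(x-x_m)x_m^{-1}c_j\Vert\le2^{-m}\epsilon .$$
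So the right ideal $\overline{xA}$ contains every $c_j$, and equals $A$. The same argument applies to $\overline{Ax}$.
\end{proof}

\begin{theorem}\label{main}
For a Banach algebra $A$ with a cai $\fe$, the following are equivalent:
\begin{itemize}
\item[(i)] $Q_\fe(A)$ is weak* closed.
\item[(ii)] There is an equivalent algebra norm on $A^1$, dominating the given one and with the same states, in which $A$ is $M$-approximately unital with multiplier unitization $A^1$.
\item[(iii)] For every open set $\Omega\subset\Cdb$ containing $(0,1)$, and every finite subset $E$ of the open unit ball of $A$, there is a cai $(f_t)$ in $\frac12\fF_A$ such that
$$\Vert p(f_t)\Vert\le\Vert p\Vert_\Omega\qquad\text{and}\qquad a\preceq f_t$$
for all $t$, all polynomials $p$, and all $a\in E$.
\item[(iv)] For every $a\in A$ with $\Vert a\Vert<1$ there is a cai $(f_t)$ in $\frac12\fF_A$ with $a\preceq f_t$ for all $t$.
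\end{itemize}
\end{theorem}

\begin{proof}
If $A$ is unital then all four hold: $Q_\fe(A)=[0,1]\cdot S(A)$, and the $f_t$ may be taken to be scalars increasing to $1$. So let $A$ be nonunital. Theorem \ref{renorm} says that (i) implies (ii), and clearly (iii) implies (iv).

(ii) $\Rightarrow$ (iii) \ We may assume that $\Omega\subset\{z:|1-2z|<1\}$. Replacing $\Omega$ by
$$\{s+iy:0<s<1,\ |y|<{\rm dist}(s,\Cdb\setminus\Omega)\},$$
we may also assume that it is a simply connected domain. Given a finite set $F\subset A$ and $\epsilon\in(0,1)$, choose $\rho\in(1-\epsilon,1)$ exceeding $\Vert a\Vert$ for all $a\in E$. For these $a$ the element $\rho1-a$ is strictly accretive in both norms, since the states are the same. Apply Proposition \ref{build} (1) in the new norm, with $\lambda_n=2^{-n}\rho$, and call the resulting element $f_{(F,\epsilon)}$. It majorizes $E$. Since the new norm is the larger one, $\Omega$ is a spectral set for it in the original norm too. The polynomials $z$ and $1-2z$ show that it is a contraction in $\frac12\fF_A$. For $a\in F$, both $\Vert f_{(F,\epsilon)}a-a\Vert$ and $\Vert af_{(F,\epsilon)}-a\Vert$ are at most $\epsilon(1+\Vert a\Vert)$. So these elements form a cai.

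(iv) $\Rightarrow$ (i) \ Any weak* limit point of any of the cai's in (iv) is a mixed identity $e$ with $\Vert1-2e\Vert\le1$. By Lemma \ref{uniq} there is only one such $e$. So for $\varphi\in S(A^1)$ we have $\re\varphi(e)\ge\re\varphi(a)$ whenever $\Vert a\Vert<1$. Hence $\re\varphi(e)\ge\Vert\varphi_{|A}\Vert\ge|\varphi(e)|$, and Proposition \ref{states} applies.
\end{proof}

{\bf Remark.} The theorem also extends to all $\fe$-scaled algebras the existence of majorants in $\frac12\fF_A$, proved for $M$-approximately unital algebras in \cite[Corollaries 6.7 (2) and 6.8 (2)]{BO}.

\bigskip

Examples 3.13 and 3.14 in \cite{BO} show that in general $\frac12\fF_A$ is not closed under roots, and that taking roots need not bring the numerical range closer to the real axis. Nonetheless one can choose a cai which behaves as in the operator algebra case \cite{BR}. Below, the powers of an element $f\in\fF_A$ are defined by the binomial series in $1-f$.

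\begin{corollary}\label{lens}
If $A$ is $\fe$-scaled and $c>0$, then $A$ has a cai $(f_t)$ such that for all $t$:
\begin{itemize}
\item[(1)] $W(f_t)$ lies in the lens $\{z:|z|^2+c\,|\im z|\le\re z\}$;
\item[(2)] $f_t^\alpha\in\frac12\fF_A$ for $0<\alpha\le1$;
\item[(3)] $\Vert1-\lambda f_t\Vert\le1$ whenever $|1-\lambda|\le1$ and $|\im\lambda|\le c\re\lambda$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\Omega$ be the interior of the lens, and apply Theorem \ref{main}. For a state $\varphi$ and any $\zeta\in\Cdb$ we have $|\varphi(f_t)-\zeta|\le\sup_{z\in\Omega}|z-\zeta|$. This gives (1), since the lens is compact and convex. The binomial series for $z^\alpha$ converges uniformly on the disk $|1-2z|\le1$, and $z^\alpha$ maps that disk into itself. This gives (2). For $\lambda$ as in (3) and $z\in\Omega$ we have
$$2\re(\lambda z)\ge2\re\lambda\,(\re z-c\,|\im z|)\ge|\lambda|^2|z|^2,$$
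so that $|1-\lambda z|\le1$.
\end{proof}

Let $A_0(\Ddb)$ be the ideal of functions in the disk algebra that vanish at $1$. It is an approximately unital operator algebra, hence is $M$-approximately unital. The next result is an Aarnes--Kadison type theorem, and should be compared with \cite{Sinc} and \cite[Corollary 5.4]{BO}.

\begin{corollary}\label{disk}
If $A$ is $\fe$-scaled and has a sequential bai (for example, if it is also separable), then there is a contractive homomorphism $\pi:A_0(\Ddb)\to A$ which takes every bai for $A_0(\Ddb)$ to a bai for $A$.
\end{corollary}

\begin{proof}
If $A$ is unital let $\pi(g)=g(0)1$. Otherwise, by Theorem \ref{renorm} and Proposition \ref{build} (2), there is an $x\in A$ with $\overline{xA}=\overline{Ax}=A$ which has $\{z:|1-2z|<1\}$ as a spectral set. Then $p\mapsto p(1-2x)$ extends to a contractive homomorphism $\pi$ from the disk algebra into $A^1$. Since $\chi(\pi(g))=g(1)$, it maps $A_0(\Ddb)$ into $A$. Also $x=\pi(\frac{1-z}2)$. So if $(g_t)$ is a bai for $A_0(\Ddb)$ then $\pi(g_t)x=x\pi(g_t)\to x$, and the result follows.
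\end{proof}

One cannot take $[0,1]$ itself as the spectral set, since $A_0(\Ddb)$ contains no nonzero real valued function. In fact this one algebra accounts for all the restrictions on the set. Passing to the polynomial hull loses nothing, so we consider compact sets with connected complement.

\begin{theorem}\label{sets}
For a compact set $K\subset\Cdb$ with connected complement, the following are equivalent:
\begin{itemize}
\item[(i)] Every $\fe$-scaled Banach algebra has a bai all of whose terms have $K$ as a spectral set.
\item[(ii)] $A_0(\Ddb)$ has such a bai.
\item[(iii)] For each $\epsilon>0$ there is a continuous $\gamma:[0,1]\to\Cdb$ with $|\gamma(0)-1|<\epsilon$, $\gamma(1)=0$, and $\gamma([0,1))\subset{\rm int}(K)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Given (ii) and $\epsilon\in(0,1)$, choose a term $g$ of the bai with $|g(0)-1|<\epsilon$. Then $g$ is not constant, and its range lies in $K$. So $g(\Ddb)\subset{\rm int}(K)$, and the restriction of $g$ to $[0,1]$ is a path as in (iii).

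Assume (iii). For a unital algebra the scalars $\gamma(0)$ form the required bai, so let $A$ be nonunital. Given $\epsilon$ and $\gamma$, let $\Omega$ be the component of ${\rm int}(K)$ containing $\gamma([0,1))$. It is simply connected, since $K$ has connected complement. Subdividing each interval $[1-2^{-j},1-2^{-j-1}]$ finely enough, we find $0=s_0<s_1<\cdots$ tending to $1$ such that the segments joining consecutive points $\lambda_n=\gamma(s_n)$ lie in $\Omega$. Now apply Theorem \ref{renorm} and Proposition \ref{build}. As $F$ and $\epsilon$ vary, the resulting elements form an approximate identity. They have $K$ as a spectral set, and in particular are bounded.
\end{proof}

\section{Algebras which are not $\fe$-scaled}

If only inequalities of Read's type are wanted, then the hypothesis can be weakened further. Again let $A$ be nonunital and approximately unital. Following \cite{BO}, put
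$$\fc_{A^*}=\{\varphi\in A^*:\re\varphi(a)\ge0\text{ for all }a\in\fr_A\},$$
and call $A$ {\em scaled} if every norm one functional in $\fc_{A^*}$ extends to a state on $A^1$.

\begin{theorem}\label{dual}
The following are equivalent:
\begin{itemize}
\item[(i)] There is a mixed identity $e$ with $\varphi(e)\ge0$ for all $\varphi\in\fc_{A^*}$.
\item[(ii)] For each $\lambda\ne0$ with $|1-\lambda|=1$, $A$ has a bai $(f_t)$ with $\Vert1-\lambda f_t\Vert\le1$ for all $t$.
\end{itemize}
In particular, {\rm (i)} implies that $A$ has a cai in $\frac12\fF_A$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) \ Write $1-\lambda=\exp(-i\theta)$ with $0<\theta<2\pi$, and let $R=\theta\Vert e\Vert$. We use the bipolar argument of \cite[Proposition 6.4]{BO}, with polars defined by the inequality $\re\varphi(a)\ge-1$. The set $P=R^{-1}\Ball(A^*)+\fc_{A^*}$ is convex and weak* closed, and its prepolar is $D=\fr_A\cap R\Ball(A)$. By (i), $\re\varphi(i\theta e)\ge-1$ for $\varphi\in P$. So $i\theta e$ lies in the weak* closure of $D$. Since $D$ is convex, \cite[Lemma 2.1]{BO} provides a bai $(g_t)$ with $i\theta g_t\in\fr_A$. Put
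$$f_t=\lambda^{-1}\bigl(1-\exp(-i\theta g_t)\bigr)\in A .$$
Then $\Vert1-\lambda f_t\Vert\le1$ by (F1). For $a\in A$ the exponential series shows that $\exp(-i\theta g_t)a$ and $a\exp(-i\theta g_t)$ converge to $(1-\lambda)a$. So $(f_t)$ is a bai.

(ii) $\Rightarrow$ (i) \ By Lemma \ref{uniq} all the bai's in (ii) converge weak* to the same mixed identity $e$. Let $\varphi\in\fc_{A^*}$. Since $\lambda f_t\in\fF_A\subset\fr_A$, we have $\re(\lambda\varphi(e))\ge0$. The arguments of the numbers $\lambda$ fill $(-\frac\pi2,\frac\pi2)$, and so $\varphi(e)\ge0$.
\end{proof}

\begin{corollary}\label{herm}
If $A$ is scaled, and has a mixed identity which is hermitian in $(A^1)^{**}$, then $A$ has a cai in $\frac12\fF_A$.
\end{corollary}

\begin{proof}
If $e$ is hermitian then $1-2e=\exp(i\pi e)$ is a contraction. So $\varphi(e)\in[0,1]$ for $\varphi\in S(A^1)$. As $A$ is scaled, Theorem \ref{dual} (i) holds.
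\end{proof}

\begin{example}\label{Ex2}
Give the algebra $A=c_0\oplus\Cdb$ of Example \ref{Ex1} the norm $\Vert\alpha\Vert_\infty+|\beta|$. The states of $A^1=c\oplus^1\Cdb$ are the functionals $\omega(\alpha)+z\beta$, for $\omega\in S(c)$ and $|z|\le1$. So $\fr_A=\fr_{c_0}\oplus0$ and $\fc_{A^*}=\ell^1_+\oplus\Cdb$, and $A$ is scaled. The cai $(e_n)$ consists of hermitian idempotents, so Corollary \ref{herm} applies. However the state $\chi+\beta$ vanishes on each $e_n$ and has norm $1$ on $A$, so $A$ is not $\fe$-scaled. In particular the order condition in Theorem \ref{main} (iv) cannot be omitted.
\end{example}

\begin{example}\label{Ex3}
A hermitian mixed identity is not sufficient by itself. Give $c$ the algebra norm
$$\Vert x\Vert=\Vert x\Vert_\infty+\sum_{n=1}^\infty2^{-n}|x_n-x_{n+1}|,$$
and let $A=c_0$ and $e_n=1_{\{1,\dots,n\}}$. Then $(e_n/(1+2^{-n}))$ is a cai, and $\Vert xe_n\Vert\to\Vert x\Vert$, so that $A^1=c$ isometrically. For real $s$ we have $\Vert\exp(ise_n)\Vert\le1+2^{1-n}$. Hence the weak* limit $e$ of $(e_n)$ is hermitian, and $\Vert1-2e\Vert=1$. But $x\mapsto\chi(x)+z2^{-n}(x_n-x_{n+1})$ is a state whenever $|z|\le1$. So an accretive element of $A$ is a constant sequence, and $\fF_A=\fr_A=(0)$. Thus `scaled' cannot be dropped from Corollary \ref{herm}, nor can strong proximinality simply be dropped from the remark after \cite[Theorem 5.2]{BO}.
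\end{example}

\end{document}
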